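\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\calA{\mathscr A}
\def\wL{\widehat\Lambda}
\def\wZ{\widehat Z}
\def\wM{\widetilde M}
\def\Tr{\operatorname{Tr}}
\def\sgn{\operatorname{sgn}}
\def\Res{\operatorname{Res}}

\begin{document}

\title[Invariance of a graph count for surface bundles]{A short proof of the invariance of Watanabe's graph count for surface bundles over $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Watanabe counted graphs of AL-paths in a 3-manifold $M$ fibered over $S^1$. By analyzing bifurcations, he showed that the corrected count $\wZ_n$ depends only on $M$, a spin structure, the class of the fibration and a concordance class of fiberwise Morse functions. We give a short proof that involves no families of Morse functions. It rests on two facts: the self-loop terms and the anomaly correction are zero in the target space, and an equivariant propagator is unique up to homotopy. The proof shows more, namely that $\wZ_n$ is independent of the fiberwise Morse function and of the spin structure.
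\end{abstract}

\maketitle

\section{\bf Introduction}

Chern--Simons perturbation theory assigns to a 3-manifold a series of trivalent graphs whose coefficients are integrals or intersection numbers in configuration spaces (\cite{AS,Ko,KT}). Lescop developed a $\Z$-equivariant version, in which the edges are colored by rational functions (\cite{Les1,Les2}). For a fibration $\kappa:M\to S^1$, Watanabe built an explicit equivariant propagator from a fiberwise Morse function $f$ (\cite{W14}), and used it in \cite{W15} to define a graph count $\wZ_n$. His main theorem \cite[Theorem~3.4]{W15} says that $\wZ_n$ is an invariant of $(M,\mathfrak s,[\kappa],[f])$, where $\mathfrak s$ is a spin structure and $[f]$ is the concordance class of $f$. The proof follows the moduli spaces through a generic concordance. It treats seven types of bifurcation and the births and deaths of critical loci, and it compensates the anomaly by a correction term defined on a spin 4-manifold bounded by $M$.

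In this paper we prove that theorem, in the stronger form that $\wZ_n$ depends only on $M$ and $[\kappa]$ (Theorem~\ref{thm:main}). There are two simplifications.
\begin{enumerate}
\item The color $1/(1-t)$ is allowed in the target space of $\wZ_n$. This forces every graph with a self-loop, and every graph whose colors are all $1$, to be zero (Lemma~\ref{lem:vanish}). So the anomaly does not have to be computed or corrected, and framings and 4-manifolds play no role.
\item Propagators can be compared without comparing the Morse functions that produce them. The twisted cohomology of $M\times M$ vanishes, so their dual forms are joined by a linear homotopy (Lemma~\ref{lem:homotopy}). One application of Stokes' theorem then replaces the whole bifurcation analysis.
\end{enumerate}
From Watanabe's work we take only the definition of $\wZ_n$, which includes the existence of his propagator and the formula for its boundary (Theorem~\ref{thm:propagator}).

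Much of the method is classical. The cancellation of faces in \S\ref{ss:stokes} is that of Kontsevich \cite{Ko}; see also \cite{AS,KT,Les3}. The vanishing of twisted homology and the passage between chains and forms are used by Lescop \cite{Les1,Les2,Les3}. Shimizu \cite{Sh} identified the Morse-theoretic graph count of a rational homology sphere with the Kontsevich--Kuperberg--Thurston invariant. Our boundary condition for forms is modeled on those of Bott--Cattaneo \cite{BC} and Cattaneo--Shimizu \cite{CS}. The closest earlier results are those of Kodani--Liu \cite{KL}, who prove independence of the propagator for framed 3-manifolds with an acyclic adjoint local system and dispose of self-loops by semisimplicity, and of Watanabe \cite{W16}, who treats a related count for $b_1=1$ by Cerf theory. Both need a framing or an anomaly correction. We have not found Lemma~\ref{lem:vanish}(2), or the independence of $\wZ_n$ from $f$, in the literature.

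\subsection{Conventions}
Throughout, $n\geq1$, $M$ is a closed connected oriented 3-manifold, and $\kappa:M\to S^1=\R/\Z$ is a smooth fiber bundle. We put $\wL=\Q(t)$ and $\bar q(t)=q(t^{-1})$. Tensor products are over $\Q$. Chains are finite combinations of smooth simplices. If $L$ is a local system of $\Q$-vector spaces, an \emph{$L$-valued form} is locally a finite sum of real forms tensored with flat sections of $L$. Such forms compute cohomology with coefficients in $\R\otimes L$.

\subsection{Organization}
We fix notation in \S\ref{s:prelim}. In \S\ref{s:invariant} we recall $\wZ_n$ and state the theorem, which is proved in \S\ref{s:proof}. The remarks in \S\ref{s:remarks} are not needed for the proof.

\section{\bf Preliminaries}\label{s:prelim}

\subsection{Graphs}

\begin{Def}[\cite{GR}, {\cite[Definition~2.1]{W15}}]
Consider connected trivalent graphs with $2n$ vertices, possibly with multiple edges and self-loops. Each edge has a direction and a color in $\wL$, and the half-edges at each vertex have a cyclic order. The $\Q$-vector space $\calA_n=\calA_n(\wL)$ is generated by the isomorphism classes of such graphs, subject to the following relations.
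\begin{itemize}
\item \emph{Linearity.} A graph is $\Q$-linear in each color.
\item \emph{Orientation reversal.} One may reverse an edge and change its color $q$ to $\bar q$.
\item \emph{Holonomy.} At a vertex, one may simultaneously multiply the colors by $t$ for each incoming half-edge and by $t^{-1}$ for each outgoing half-edge.
\item \emph{AS.} Reversing one cyclic order changes the sign.
\item \emph{IHX.} Take an edge of color $1$ with distinct ends, and three of the four other half-edges at these ends. The three graphs obtained by cyclically permuting what is attached at these three half-edges have sum zero.
\end{itemize}
\end{Def}

Put $V=\{1,\dots,2n\}$, $E=\{1,\dots,3n\}$ and $H=V\times\{1,2,3\}$. A bijection
\[ \sigma:E\times\{-,+\}\to H \]
determines a trivalent graph $\Gamma_\sigma$. Its edge $e$ runs from the half-edge $\sigma(e,-)$, at a vertex $e_-$, to the half-edge $\sigma(e,+)$, at a vertex $e_+$. The cyclic order at every vertex is $(1,2,3)$. We call $\sigma$ a \emph{labeled graph} if $\Gamma_\sigma$ is connected. Its sign $\sgn\sigma$ is taken with respect to the lexicographic orders. Sums $\sum_\sigma$ run over the labeled graphs without self-loops.

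\subsection{Configuration spaces}\label{ss:conf}
Let $C_k$ be the Fulton--MacPherson compactification of the space of $k$ distinct ordered points of $M$. We use the following standard facts (\cite{AS,Les3}). The space $C_k$ is a compact oriented manifold with corners, and $C_2$ is the blow-up of $M\times M$ along the diagonal. Its boundary is the tangent sphere bundle $\pi:ST(M)\to M$. For an edge $e$ with distinct ends, $(x_v)_{v\in V}\mapsto(x_{e_-},x_{e_+})$ extends to a smooth map $\psi_e:C_{2n}\to C_2$.

The open codimension one faces $\partial_A$ of $C_{2n}$ are indexed by the subsets $A\subset V$ with $|A|\geq2$. The face $\partial_A$ fibers over the space $B_A$ of injective maps $V/A\to M$. If $x\in M$ is the image of $A$, the fiber consists of the injective maps $y:A\to T_xM$ modulo translations and positive dilations. If both ends of $e$ lie in $A$, then $\psi_e$ is given on $\partial_A$ by the direction of $y_{e_+}-y_{e_-}$. Otherwise $\psi_e|_{\partial_A}$ factors through $B_A$.

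\subsection{Coefficients and trace}\label{ss:trace}
Let $\wM\to M$ be the $\Z$-covering determined by $\kappa$, and let $T$ be the deck transformation that lowers the lift of $\kappa$ by $1$. Define a local system $L$ on $M\times M$ whose stalk at $(x,y)$ consists of the triples $(\tilde x,\tilde y,q)$, with $\tilde x,\tilde y$ lifts of $x,y$ and $q\in\wL$, modulo
\[ (T\tilde x,\tilde y,q)\sim(\tilde x,\tilde y,t^{-1}q),\qquad (\tilde x,T\tilde y,q)\sim(\tilde x,\tilde y,tq). \]
It depends only on $[\kappa]\in H^1(M;\Z)$. We also write $L$ for its pullback to $C_2$. The $L$-valued chains in $C_2$ are the $\wL$-chains in the equivariant configuration space of \cite{W15}. Taking $\tilde x=\tilde y$ identifies $L$ with the constant system $\wL$ on the diagonal and on $ST(M)$. There we regard rational chains and real forms as $L$-valued by means of $1\in\wL$.

Given a labeled graph $\sigma$ and $(x_v)\in M^{2n}$, choose lifts $\tilde x_v$ and define
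\[ \Tr_\sigma:\bigotimes_{e\in E}L_{(x_{e_-},x_{e_+})}\to\calA_n,\qquad
\bigotimes_e(\tilde x_{e_-},\tilde x_{e_+},q_e)\mapsto\sgn\sigma\,[\Gamma_\sigma(q_1,\dots,q_{3n})]. \]
By Holonomy this does not depend on the lifts. Hence $\Tr_\sigma$ is a map of local systems to the constant system $\calA_n$.

\subsection{Equivariant propagators}

\begin{Def}
An \emph{equivariant propagator} is an $L$-valued 4-chain $Q$ in $C_2$ with
\[ \partial Q=S+\pi^{-1}(c), \]
where $S$ is a rational 3-cycle in $ST(M)$ of degree $1$ over $M$, and $c$ is a $\wL$-valued 1-cycle in $M$. We write $|Q|$ for the union of the supports of $Q$, $S$ and $\pi^{-1}(c)$.
\end{Def}

Let $f:M\to\R$ be Morse on every fiber of $\kappa$, and suppose that it is \emph{oriented}, meaning that the negative eigenspaces of the fiberwise Hessian are oriented along the critical loci. Let $\xi$ be a generic fiberwise gradient of $f$. An \emph{AL-path} alternately follows flow lines of $-\xi$ in a fiber and runs along critical loci in the direction of decreasing $\kappa$. The following result underlies the definition of $\wZ_n$, and it is all that we need to know about AL-paths.

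\begin{Thm}[\cite{W14}, in the form of {\cite[Theorem~2.7(2)]{W15}}]\label{thm:propagator}
The compactified moduli space of AL-paths of $\xi$ defines an $L$-valued 4-chain $Q(\xi)$ in $C_2$ with $\partial Q(\xi)=S_\xi+\pi^{-1}(c_\xi)$. Here $S_\xi$ is the cycle obtained from the section $-\xi/\|\xi\|$ by inserting hemispheres over the critical loci, and $c_\xi$ is a $\wL$-valued 1-cycle, a weighted sum of closed AL-paths. In particular, $Q(\xi)$ is an equivariant propagator.
\end{Thm}

\section{\bf The invariant $\wZ_n$}\label{s:invariant}

\subsection{Counting graphs}
Equivariant propagators $Q_1,\dots,Q_{3n}$ are \emph{in general position} if, for every labeled graph $\sigma$ without self-loops, the map
\[ \psi=(\psi_1,\dots,\psi_{3n}):C_{2n}\to C_2^{\,3n} \]
sends $\partial C_{2n}$ into the complement of $\prod_e|Q_e|$ and is transverse to $Q_1\times\dots\times Q_{3n}$.

This is the genericity required in the definition of $\wZ_n$. It is achieved by moving the chains $Q(\xi_e)$, together with the data defining them, by independent small isotopies of $M$. Indeed, the lifts of vector fields on $M$ span the tangent spaces of both $\operatorname{Int}C_2$ and $\partial C_2$, so parametric transversality applies on each stratum of $C_{2n}$. On a stratum of dimension less than $6n$, the $3n$ conditions of codimension $2$ then have no solution.

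In general position there are finitely many intersection points. Each consists of a configuration $x$ and, for each $e$, a 4-simplex of $Q_e$ through $\psi_e(x)$. Its sign compares the wedge product of the pulled back coorientations with the orientation of $M^{2n}$. Its weight is $\Tr_\sigma$ of the tensor product of the coefficients of these simplices. Let
\[ \langle Q_1,\dots,Q_{3n}\rangle_\sigma\in\calA_n \]
be the signed sum of the weights.

\subsection{Definition of $\wZ_n$ and the main theorem}
Choose fibrations $\kappa_1,\dots,\kappa_{3n}$ in the class $[\kappa]$, an oriented fiberwise Morse function $f_e$ for each $\kappa_e$, and fiberwise gradients $\xi_e$ such that the $Q(\xi_e)$ are in general position. Choose also a spin structure $\mathfrak s$. In our notation the definition in \cite[\S\S3.1--3.2]{W15} reads
\begin{equation}\label{eq:Z}
\wZ_n=6^{-2n}\sum_\sigma\langle Q(\xi_1),\dots,Q(\xi_{3n})\rangle_\sigma+Z_n^{\mathrm{loop}}-Z_n^{\mathrm{anomaly}}.
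\end{equation}
Here $Z_n^{\mathrm{loop}}$ is the part of Watanabe's sum indexed by graphs with self-loops, so it is a linear combination of colorings of such graphs. The correction $Z_n^{\mathrm{anomaly}}$, which is the only term involving $\mathfrak s$, is a rational linear combination of graphs $[\Gamma(1,\dots,1)]$. The coefficients in these two combinations will not matter.

Two conventions enter the comparison with \cite{W15}. There the colors are read off by intersecting edges with a surface $\Sigma$ dual to $[\kappa]$. This amounts to taking the $\tilde x_v$ of \S\ref{ss:trace} in one lift of $M\setminus\Sigma$, so the choice of $\Sigma$ has no effect. Also, the half-edges at a vertex are not numbered there, and the cyclic orders are derived from the labels and directions by the standard rule \cite{CV}. Up to an overall sign depending only on $n$, which we ignore, this rule is $\sgn\sigma=1$. By AS, the $6^{2n}$ numberings of the half-edges give equal terms, which explains the factor in \eqref{eq:Z}.

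\begin{Thm}\label{thm:main}
The element $\wZ_n\in\calA_n$ depends only on the oriented manifold $M$ and the class $[\kappa]\in H^1(M;\Z)$. In particular, it is an invariant of $(M,\mathfrak s,[\kappa],[f])$, where $[f]$ is the concordance class of an oriented fiberwise Morse function.
\end{Thm}

The second sentence is \cite[Theorem~3.4]{W15}, where the pairs $(\kappa_e,f_e)$ are required to represent one class $[f]$ up to isotopy. We impose no such condition.

\section{\bf Proof of invariance}\label{s:proof}

\subsection{Vanishing of the self-loop terms and the anomaly}

\begin{Lem}\label{lem:vanish}
The following graphs are zero in $\calA_n$:
\begin{enumerate}
\item every colored graph with a separating edge, and so every one with a self-loop;
\item every graph $\Gamma(1,\dots,1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $q$ be the color of a separating edge. Apply Holonomy at all the vertices on the side to which this edge points. The only effect is to replace $q$ by $tq$. So the graph is zero whenever $q\in(t-1)\wL$, and $(t-1)\wL=\wL$.

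(2) By (1) we may assume that $\Gamma$ has no separating edge. Removing a vertex $v$ then leaves a connected graph $\Gamma'$ with three legs, which we number $1,2,3$ in the cyclic order at $v$. Let $Y(a,b,c)$ be the class of $\Gamma$ with these three edges directed away from $v$ and colored $a,b,c$, all other colors being $1$. By Linearity and Holonomy, $Y$ is a linear map on $\Q(t_1)\otimes\Q(t_2)\otimes\Q(t_3)$ that kills all multiples of $1-t_1t_2t_3$. Put $r=(1+t)/(1-t)$, so that $\bar r=-r$, and write $r_i=r(t_i)$. Clearing denominators shows that
\begin{equation}\label{eq:coth}
1+r_2r_3+r_1r_3+r_1r_2=\frac{4(1-t_1t_2t_3)}{(1-t_1)(1-t_2)(1-t_3)}.
\end{equation}
Therefore
\[ -Y(1,1,1)=Y(1,r,r)+Y(r,1,r)+Y(r,r,1). \]
We claim that $Y(1,r,r)+Y(r,1,r)=0$. By cyclic symmetry, any two terms on the right then have sum zero, so all three vanish and (2) follows.

To prove the claim, close up $\Gamma'$ in another way. Join legs $1$ and $2$ into an edge of color $r$, directed from $1$ to $2$. Prolong leg $3$ to an edge $\epsilon$ of color $r$, directed into $\Gamma'$, whose initial end is loose. For a half-edge $h$ at a vertex $u$ of $\Gamma'$, let $G_h$ be obtained by attaching the loose end to a new vertex on $h$. The segment from $u$ to the new vertex has color $1$, and the cyclic order at the new vertex is (toward $u$, away from $u$, loose end of $\epsilon$).

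By IHX the three graphs $G_h$ at each $u$ have sum zero, so $\sum_hG_h=0$. By AS the terms from the two halves of an inner edge of $\Gamma'$ cancel. This leaves the three legs. Leg $3$ gives a graph with a self-loop, which is zero by (1). Leg $1$ gives $Y(1,r,r)$. Leg $2$ gives the cyclic order $(2,1,3)$, with the edge from leg $1$ pointing toward the new vertex, so it gives $-Y(\bar r,1,r)=Y(r,1,r)$. This proves the claim.
\end{proof}

The last step is the usual sliding argument for Jacobi diagrams (compare \cite{BN}). Identity \eqref{eq:coth} is the addition formula for $\coth$, and its use here was suggested by the Cayley transform solution of the modified classical Yang--Baxter equation (see \cite{STS}).

\subsection{From chains to forms}
A \emph{propagating form} is a closed $L$-valued 2-form $\omega$ on $C_2$ such that
\[ \omega|_{ST(M)}=\eta+\pi^*\beta, \]
where $\eta$ is a closed real form with integral $1$ on the fibers of $\pi$, and $\beta$ is a $\wL$-valued form on $M$. The fibers are oriented so that a form dual to a section of $\pi$ has integral $1$. For $L$-valued 2-forms $\omega_1,\dots,\omega_{3n}$ on $C_2$, put
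\[ \omega_\sigma=\Tr_\sigma\bigl(\psi_1^*\omega_1\wedge\dots\wedge\psi_{3n}^*\omega_{3n}\bigr),\qquad
I(\omega_1,\dots,\omega_{3n})=\sum_\sigma\int_{C_{2n}}\omega_\sigma\in\R\otimes\calA_n. \]

\begin{Lem}\label{lem:dual}
If $Q_1,\dots,Q_{3n}$ are equivariant propagators in general position, there are propagating forms $\omega_1,\dots,\omega_{3n}$ with $I(\omega_1,\dots,\omega_{3n})=\sum_\sigma\langle Q_1,\dots,Q_{3n}\rangle_\sigma$.
\end{Lem}

\begin{proof}
By compactness there are open neighborhoods $U_e$ of $|Q_e|$ in $C_2$ such that $\psi(\partial C_{2n})$ misses $\prod_eU_e$ for every $\sigma$.

Fix $e$, drop it from the notation, and put $\partial U=U\cap ST(M)$. By Poincar\'e--Lefschetz duality, $[Q]\in H_4(U,\partial U;L)$ is dual to a closed $L$-valued 2-form $\omega$ with compact support in $U$, and $\omega|_{\partial U}$ is dual to $\partial Q=S+\pi^{-1}(c)$. Choose a closed real form $\eta$ dual to $S$, with compact support in $\partial U$. Choose a closed form $\beta$ dual to $c$, supported so near $c$ that $\pi^*\beta$ is dual to $\pi^{-1}(c)$ in $\partial U$. Then
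\[ \omega|_{\partial U}=\eta+\pi^*\beta+d\nu \]
for some $\nu$ with compact support in $\partial U$. Extend $\nu$ to a form with compact support in $U$, and replace $\omega$ by $\omega-d\nu$. Since $S$ has degree $1$, the extension of $\omega$ by zero is a propagating form.

Now fix $\sigma$. The map $\psi:\psi^{-1}(\prod_eU_e)\to\prod_eU_e$ is proper, and its source is an oriented $6n$-manifold without boundary. The compactly supported form $\omega_1\times\dots\times\omega_{3n}$ on $\prod_eU_e$ is dual to the relative cycle $Q_1\times\dots\times Q_{3n}$. So its integral over $\psi$ is the intersection number of $\psi$ with that cycle, the coefficients on both sides being evaluated by $\Tr_\sigma$. That is, $\int\omega_\sigma=\langle Q_1,\dots,Q_{3n}\rangle_\sigma$.
\end{proof}

\subsection{Homotopies of propagating forms}
Let $J=[0,1]$, with coordinate $s$. A \emph{homotopy} is a closed $L$-valued 2-form on $C_2\times J$ whose restriction to $ST(M)\times J$ is $\eta+\pi^*\beta$, where $\eta$ is a real form and $\beta$ is a $\wL$-valued form on $M\times J$.

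\begin{Lem}\label{lem:homotopy}
Any two propagating forms $\omega^0,\omega^1$ are the restrictions of a homotopy to $s=0$ and $s=1$.
\end{Lem}

\begin{proof}
The map $(x,y)\mapsto\kappa(y)-\kappa(x)$ makes $M\times M$ a bundle over $S^1$, say with fiber $F$ and monodromy $g$. The system $L$ is pulled back from $S^1$. The endomorphism $t^{\pm1}g^*-1$ of the finite-dimensional $\wL$-vector space $H^*(F;\Q)\otimes\wL$ is invertible, because its determinant is a polynomial in $t^{\pm1}$ with constant term $\pm1$. By the Wang sequence, $H^*(M\times M;\R\otimes L)=0$.

Let $K$ be the complex of $L$-valued forms on $C_2$ whose restrictions to $ST(M)$ are pulled back from $M$. Blowing down gives a chain map $\Omega^*(M\times M;L)\to K$. Both complexes map onto $\Omega^*(M;\wL)$, by restriction to the diagonal and to the boundary respectively. The kernels are the relative de Rham complexes of $(M\times M,\text{diagonal})$ and $(C_2,\partial C_2)$, and the map between them is a quasi-isomorphism by excision. By the five lemma, $K$ is acyclic.

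Write $\omega^i|_{ST(M)}=\eta^i+\pi^*\beta^i$. The closed real form $\eta^1-\eta^0$ has fiber integral $0$. By the Gysin sequence it equals $d\lambda+\pi^*\gamma$ for some real forms $\lambda,\gamma$. Using a collar, extend $\lambda$ to an $L$-valued form on $C_2$. Then $\omega^1-\omega^0-d\lambda$ is a closed element of $K$, so it equals $d\mu$ with $\mu\in K$. The form
\[ \omega^0+d\bigl(s(\lambda+\mu)\bigr) \]
is the required homotopy, with $\eta=\eta^0+d(s\lambda)$.
\end{proof}

\subsection{Invariance under homotopy}\label{ss:stokes}

\begin{Lem}\label{lem:stokes}
If $\omega_1,\dots,\omega_{3n}$ are homotopies, then $I$ takes the same value on their restrictions to $s=0$ and to $s=1$.
\end{Lem}

\begin{proof}
Each $\omega_\sigma$ is now a closed $6n$-form on $C_{2n}\times J$. By Stokes' theorem it suffices to show that $\sum_\sigma\int_{\partial_A\times J}\omega_\sigma=0$ for every $A$.

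Fix $A$, and write $\omega_e=\eta_e+\pi^*\beta_e$ on $ST(M)\times J$. In computing traces on $\partial_A$, give all the points of $A$ the same lift. Expanding the product, we get
\[ \omega_\sigma|_{\partial_A\times J}=\sum_D\omega_{\sigma,D}, \]
where $D$ runs over the sets of edges with both ends in $A$. In $\omega_{\sigma,D}$, an edge $e\in D$ carries the real form $\psi_e^*\eta_e$ and has color $1$. Any other edge $e$ with both ends in $A$ carries $\beta_e$, taken at the collision point. The remaining edges carry $\psi_e^*\omega_e$. All these forms extend smoothly to the closed face, and they have the following property.
\begin{itemize}
\item[$(*)$] The form on an edge $e\notin D$ is pulled back from $B_A\times J$. It is determined by the label $e$ and the images of $e_-,e_+$ in $V/A$.
\end{itemize}
Let $G$ be the graph with vertex set $A$ and edge set $D$. Exactly one of the following four cases occurs.

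\smallskip
\emph{Case 1: $G$ is trivalent.} Since $\Gamma_\sigma$ is connected, $G=\Gamma_\sigma$. So $\omega_{\sigma,D}$ is a real form times $[\Gamma_\sigma(1,\dots,1)]$, which is zero by Lemma~\ref{lem:vanish}(2).

\smallskip
\emph{Case 2: $G$ has a bivalent vertex.} Let $v$ be the smallest one, and let $a,b$ be its neighbors in $G$, possibly equal. Let $h_1,h_2,h_3,h_4\in H$ be the successive half-edges of the path $a,v,b$, and put
\[ \sigma'=(h_1\,h_3)(h_2\,h_4)\circ\sigma. \]
The permutation is even, and it changes only the labels and directions of two edges of color $1$. So it does not affect the trace, and $(\sigma,D)\mapsto(\sigma',D)$ is an involution on the terms of this case.

Consider the fiberwise map $\rho$ that replaces $y_v$ by $y_a+y_b-y_v$. It is induced by a linear involution of $(T_xM)^A/T_xM$ of determinant $-1$. Hence it is an orientation reversing diffeomorphism of an open subset of full measure in $\partial_A\times J$. It exchanges the vectors $y_v-y_a$ and $y_b-y_v$, and it preserves the forms on all the other edges, by $(*)$ and because no other edge of $D$ meets $v$. Thus $\rho^*\omega_{\sigma,D}=\omega_{\sigma',D}$, and the two integrals cancel.

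\smallskip
\emph{Case 3: $|A|=2$ and $D=\{e\}$.} Let $\tau$ be a 3-cycle on three of the four half-edges at $A$ not used by $e$, chosen to depend only on this set of four. Group the terms into triples $\sigma,\tau\sigma,\tau^2\sigma$. These graphs are all connected, since they agree after $e$ is contracted. If one of them has a self-loop, necessarily at a vertex of $A$, it is missing from our sum. We add it, with the form $\beta_{e'}$ on each self-loop $e'$; by Lemma~\ref{lem:vanish}(1) this adds zero.

The three graphs have the same sign, as $\tau$ is even. By $(*)$ they carry the same forms and the same colors on corresponding edges, and $e$ has color $1$. So $\omega_{\sigma,D}+\omega_{\tau\sigma,D}+\omega_{\tau^2\sigma,D}=0$ by IHX.

\smallskip
\emph{Case 4: none of the above.} Then $G$ has an isolated vertex $v$, or else $|A|\geq3$ and $G$ has a univalent vertex $v$. Keep the other points fixed and move $y_v$, in a generic direction in the first situation and along the line through its neighbor in the second. This motion is not a combination of a translation and a dilation, so at every point it gives a nonzero vector tangent to the fiber of $\partial_A\to B_A$. The vector is killed by $d\psi_e$ for all $e\in D$. By $(*)$ it lies in the kernel of $\omega_{\sigma,D}$. As this form has top degree, it is zero.
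\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:vanish}, the last two terms of \eqref{eq:Z} are zero. By Theorem~\ref{thm:propagator} and Lemma~\ref{lem:dual}, we have $6^{2n}\wZ_n=I(\omega_1,\dots,\omega_{3n})$ for some propagating forms $\omega_e$. By Lemmas~\ref{lem:homotopy} and~\ref{lem:stokes}, $I$ has the same value on all tuples of propagating forms. These forms and $I$ are defined in terms of the oriented manifold $M$ and $[\kappa]$ alone. Since $\calA_n\to\R\otimes\calA_n$ is injective, the theorem follows.
\end{proof}

\section{\bf Concluding remarks}\label{s:remarks}

\subsection{Other propagators}
The proof shows that any equivariant propagators in general position compute $\wZ_n$. It also settles the question, left open in \cite[\S7.1]{W15}, whether the pentagon relation among Whitehead moves can change $\wZ_n$. It cannot, because $\wZ_n$ does not depend on $f$.

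\subsection{The target space}
Lemma~\ref{lem:vanish} uses the pole at $t=1$, which is part of the setting of \cite{W15}: the denominator given there for $Q(\xi)$ is $(1-t)^2$ times the Alexander polynomial. The lemma does not apply to the spaces used for knots in \cite{Les2}, whose colors are regular at $t=1$.

Nor does the lemma make the target trivial. By Lemma~\ref{lem:vanish}(1), $\calA_1$ is generated by theta graphs $\Theta(a,b,c)$ with edges directed from one vertex to the other. The relations say that $\Theta$ is trilinear and symmetric, and that
\[ \Theta(a,b,c)=\Theta(ta,tb,tc)=\Theta(\bar a,\bar b,\bar c),\qquad\Theta(1,a,b)=\Theta(1,a,\bar b). \]
Let $W(a,b,c)$ be the sum, over the six permutations of $a,b,c$, of the finite sum
\[ \sum_{i,j=\pm1}\ \sum_{k\in\Z}ij\,\Res_{y=2^k3^j}\Res_{x=2^i}\ a(x)\,b(y)\,c\Bigl(\frac1{xy}\Bigr)\frac{dx}{x}\frac{dy}{y}. \]
It is unchanged when all three colors are multiplied by $t$ or conjugated. Moreover $W(1,a,b)=2\ell(a)\ell'(b)+2\ell(b)\ell'(a)$, where
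\[ \ell(a)=\sum_{i=\pm1}i\Res_{t=2^i}a\,\frac{dt}t,\qquad\ell'(a)=\sum_{j=\pm1}\sum_{k\in\Z}j\Res_{t=2^k3^j}a\,\frac{dt}t. \]
Both $\ell$ and $\ell'$ are invariant under conjugation, so $W$ descends to $\calA_1$. Its value on $\Theta\bigl(1,\frac t{t-2},\frac t{t-3}\bigr)$ is $2$.

\end{document}
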